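\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ff}{\mathit{ff}}

\begin{document}

\title{\bf Fighting Fire in Planar Graphs by Breaking Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  A fire breaks out at a random vertex of a graph and advances along one
  edge per step, while each firefighter makes one more vertex fireproof per
  step. Esperet, van den Heuvel, Maffray and Sipma proved that four
  firefighters can expect to save a constant proportion of any planar
  graph, and that two are necessary and sufficient for triangle-free planar
  graphs.

  In this note both results, together with Gordinowicz's improvement from
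  four to three, are derived from one short lemma. The firefighters defend
  a separating cycle given by a tree of shortest paths. The new point is
  that ties in this tree are broken in clockwise order around the source of
  the fire.
\end{abstract}

\section{Introduction}

Hartnell's Firefighter Problem~\cite{Har95} is the following game on a
finite simple graph~$G$. A single vertex $r$ is burning at time~0. In each
step $t=1,2,\dots$, the firefighters first choose at most~$k$ vertices that
are not burning and protect them for the rest of the game. Then every
unprotected vertex with a burning neighbour catches fire. The vertices that
never burn are \emph{saved}. Background can be found in the
survey~\cite{FM09}.

Let $sn_k(G,r)$ be the number of vertices saved under best play. If $G$ has
$n$ vertices, its \emph{$k$-surviving rate}, due to Cai and
Wang~\cite{CW09}, is $\rho_k(G)=n^{-2}\sum_r sn_k(G,r)$. We write
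$sn_{k,\ell}$ and $\rho_{k,\ell}$ for the variant with $k$ firefighters in
step~1 and $\ell$ in every later step. None of these numbers increases when
an edge is added, because a strategy for the larger graph can be played in
the smaller one.

The \emph{firefighter number} $\ff(\cC)$ of a class $\cC$ is the least $k$
for which $\rho_k$ is bounded away from~0 on the members of $\cC$ with at
least two vertices. Let $\cP$ be the class of planar graphs and $\cP_4$ the
class of triangle-free planar graphs. Cai and Wang asked for the value of
$\ff(\cP)$. With one firefighter in $K_{2,n-2}$, $n\ge4$, every vertex is
burning or protected after two steps. Thus $\rho_1(K_{2,n-2})\le2/n$, and
\begin{equation}\label{eq:lower}
  \ff(\cP)\:\ge\:\ff(\cP_4)\:\ge\:2.
\end{equation}
Our aim is a short proof of the following theorem of Esperet, van den
Heuvel, Maffray and Sipma~\cite{EHMS13}.

\begin{theorem}\label{th:main}\mbox{}\\*
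  (1)\quad Planar graphs satisfy $2\le\ff(\cP)\le4$.

  \noindent
  (2)\quad Triangle-free planar graphs satisfy $\ff(\cP_4)=2$.
\end{theorem}

\noindent
Their two discharging arguments give $\rho_{4,3}\ge1/2712$ on $\cP$ and
$\rho_2\ge1/723636$ on $\cP_4$. The bound $\ff(\cP)\le4$ was also obtained
by Kong, Wang and Zhu~\cite{KWZ12}. The simplest earlier proofs we know are
those of Gordinowicz, who showed that $\rho_{3,2}>2/21$ on
$\cP$~\cite{Gor15} and that $\rho_2>1/9$ on $\cP_4$~\cite{Gor16}. In
Sections~\ref{sec:pla} and~\ref{sec:tf} we prove that $\rho_{3,2}\ge1/100$
on $\cP$ and $\rho_2\ge1/76$ on $\cP_4$. These bounds imply both bounds
of~\cite{EHMS13}, although the constants are weaker than Gordinowicz's.

As in~\cite{EHMS13}, we fight the fire only when it starts in a certain set
$X$, and we check that $X$ is large. As in the work of Floderus, Lingas and
Persson~\cite{FLP13} and of Gordinowicz, the firefighters defend a
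separating cycle formed from two shortest paths out of~$r$. With $k$
firefighters in the first step and two afterwards, this succeeds at once if
$r$ has degree less than $2k$. The difficulty lies in degree exactly $2k$:
degree~4 for triangle-free graphs and $k=2$, and degree~6 for planar graphs
and $k=3$.

Gordinowicz treats these two degrees by different arguments. For degree~6,
he either splits a side of the cycle along another shortest path or shows
that two neighbours of $r$ are favourable sources~\cite{Gor15}. For
degree~4, he lets one neighbour of $r$ burn and protects one of the two
paths a step late~\cite{Gor16}. We borrow this last strategy. It requires
that the fire have no other equally short route to the late path, and
in~\cite{Gor16} such routes are handled by two further arguments that cut
up the sides and replace the cycle. Our observation is that \emph{the
harmful routes do not exist if ties between shortest paths are broken in
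clockwise order around $r$}. The cycle is then chosen once and never
modified, and one argument serves for both degrees.

The only tool needed is the fundamental cycle lemma of Lipton and
Tarjan~\cite{LT79}. We include its well-known proof by duality. A
\emph{side} of a cycle $C$ in the plane is the set of vertices in one of
the two closed regions bounded by $C$. Thus the two sides intersect in
$V(C)$.

\begin{lemma}\label{lem:sep}\mbox{}\\*
  Let $T$ be a spanning tree of a plane triangulation with $n\ge3$
  vertices. Then the triangulation has a cycle $C$, with all edges but one
  in $T$, each of whose sides has at least $(n+5)/3$ vertices.
\end{lemma}

\begin{proof}
  The duals of the edges outside $T$ form a tree $T^*$ of maximum degree at
  most~3 on the $2n-4$ faces. Take a node of $T^*$ whose removal leaves no
  component with more than half of the nodes. The edge $e^*$ joining it to
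  a largest component splits $T^*$ into two parts, each with at least
  $(2n-5)/3$ nodes. These parts are the sets of faces inside and outside
  the cycle $C$ of $T+e$. By Euler's formula, a side with $s$ vertices
  corresponds to $2s-|V(C)|-2\le2s-5$ faces. Hence $s\ge(n+5)/3$.
\end{proof}

\section{Planar graphs}\label{sec:pla}

\begin{theorem}\label{th:pla}\mbox{}\\*
  If $G$ is planar and has at least two vertices, then
  $\rho_{3,2}(G)\ge1/100$.
\end{theorem}

\noindent
The proof consists of a strategy and a count. Both are stated for general
$k$, so that they can be used again in Section~\ref{sec:tf}.

\begin{lemma}\label{lem:key}\mbox{}\\*
  Let $k\ge2$, and let $r$ be a vertex of a connected planar graph $G$ with
  $n\ge3$ vertices. Suppose that $d(r)<2k$, or that $d(r)=2k$ and each
  neighbour of $r$ is adjacent to at most three vertices at distance~2
  from~$r$. Then $sn_{k,2}(G,r)\ge(n-1)/3$.
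\end{lemma}

\begin{proof}
  Draw $G$ in the plane, and let $u_1,\dots,u_d$ be the neighbours of $r$
  in clockwise order. The \emph{level} of a vertex is its distance from $r$
  in $G$. For each $v\ne r$, take the least $j$ such that some shortest
  path from $r$ to $v$ starts with $ru_j$, and join $v$ to its predecessor
  on such a path. This predecessor is $r$ or has the same least index~$j$.
  So we obtain a spanning tree $T$ whose paths from $r$ are shortest paths
  of $G$, and which has the following property.
  \begin{itemize}
  \item[$(*)$] If the path of $T$ from $r$ to $v$ starts with $ru_j$, then
    no shortest path of $G$ from $r$ to $v$ starts with one of
    $ru_1,\dots,ru_{j-1}$.
  \end{itemize}
  Extend the drawing to a triangulation and let $C$ be the cycle given by
  Lemma~\ref{lem:sep}. The added edges play no further role. Since $V(C)$
  is the vertex set of a path of $T$, it contains at most two vertices of
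  each level.

  We will save a set $U$ obtained from a side of $C$ by omitting $r$ and at
  most one other vertex, so that $|U|\ge(n-1)/3$. Call a vertex of $U$
  \emph{exposed} if it has a neighbour outside $U$. Such a vertex lies on
  $C$ or is adjacent to an omitted vertex. To save $U$, it is enough to
  protect each exposed vertex before it burns. A vertex of level~$t$ can
  always be protected as late as step~$t$. In particular, if $U$ has at
  most $k$ vertices of level~1 and all its other exposed vertices lie on
  $C$, then we can save $U$ by working \emph{level by level}.

  \medskip\noindent
  \emph{Case 1: some side $S$ contains at most $k$ neighbours of $r$.}
  Then we save $U=S\setminus\{r\}$ level by level.

  \medskip
  Otherwise each side contains at least $k+1$ of the $d\le2k$ neighbours of
  $r$, and at most two of them belong to both sides. So $d=2k$, each side
  contains exactly $k+1$ neighbours of $r$, and two of them lie on $C$.
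  Hence $C$ consists of two paths $rp_1p_2\dots$ and $rq_1q_2\dots$ of $T$
  and an edge joining their ends, where $p_1=u_i$ and $q_1=u_j$ with $i<j$.
  By the clockwise order, one side $A$ contains all of $u_j,\dots,u_d$. Let
  $B$ be the other side. We give up $p_1$, which leaves $k$ vertices of
  level~1 in either side. Let $D$ be the set of neighbours of $p_1$ of
  level~2. By hypothesis, $|D|\le3$.

  \medskip\noindent
  \emph{Case 2: $D\subseteq A$.} Then $D\cap B\subseteq V(C)$, so we save
  $U=B\setminus\{r,p_1\}$ level by level.

  \medskip\noindent
  \emph{Case 3: $D\not\subseteq A$.} Then $|D\cap A|\le2$. Take
  $U=A\setminus\{r,p_1\}$, and protect
  \begin{itemize}
  \item in step~1, the $k$ neighbours of $r$ in $U$, which include $q_1$;
  \item in step~2, the vertices of $D\cap A$, which include $p_2$;
  \item in each step $t\ge3$, the vertices $p_t$ and $q_{t-1}$,
  \end{itemize}
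  ignoring any $p_t$ or $q_t$ that does not exist. This covers all exposed
  vertices. The only ones protected later than their level are the $q_t$
  with $t\ge2$, each one step late. But $u_j,\dots,u_d$ are protected in
  step~1, so the fire leaves $r$ only through $u_1,\dots,u_{j-1}$. By
  $(*)$, it needs at least $t+1$ steps to reach $q_t$. So $q_t$ is
  protected in time, and $U$ is saved.
\end{proof}

\begin{lemma}\label{lem:count}\mbox{}\\*
  Let $G$ have $n$ vertices, at most $kn$ edges, and minimum degree at
  least $2k-3$. Let $X$ consist of the vertices of degree less than $2k$,
  together with the vertices of degree $2k$ that have no neighbour of
  larger degree. Then $|X|\ge n/(6k+7)$.
\end{lemma}

\begin{proof}
  Each vertex outside $X$ is equal or adjacent to a vertex of degree more
  than $2k$. As the average degree is at most $2k$, we get
  \begin{align*}
    n-|X|\:\le\sum_{d(v)>2k}\bigl(d(v)+1\bigr)
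    \:&\le\:(2k+2)\sum_{d(v)>2k}\bigl(d(v)-2k\bigr)\\
    &\le\:(2k+2)\sum_{d(v)<2k}\bigl(2k-d(v)\bigr)\:\le\:(6k+6)\,|X|.\qedhere
  \end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pla}]
  Let $G$ have $n$ vertices. If $n\le3$, saving one vertex is enough. So
  let $n\ge4$, and add edges until $G$ is a triangulation. It then has
  $3n-6$ edges and minimum degree at least~3, and Lemma~\ref{lem:count}
  with $k=3$ gives $|X|\ge n/25$. A neighbour~$u$ of a vertex $r$ is
  adjacent to $r$ and to at least two neighbours of $r$. So if $d(u)\le6$,
  then $u$ is adjacent to at most three vertices at distance~2 from $r$.
  Therefore Lemma~\ref{lem:key} applies to every $r\in X$, and
  \[\rho_{3,2}(G)\:\ge\:\frac1{25}\cdot\frac{n-1}{3n}\:\ge\:\frac1{100}.
  \qedhere\]
\end{proof}

\noindent
Since $\rho_4\ge\rho_{4,3}\ge\rho_3\ge\rho_{3,2}$, Theorem~\ref{th:pla}
and~\eqref{eq:lower} prove Theorem~\ref{th:main}\,(1), even with 3 in place
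of~4.

\section{Triangle-free planar graphs}\label{sec:tf}

\begin{theorem}\label{th:tf}\mbox{}\\*
  If $G$ is planar and triangle-free and has at least two vertices, then
  $\rho_2(G)\ge1/76$.
\end{theorem}

\begin{proof}
  Again we may assume that $G$ has $n\ge4$ vertices. By joining components
  with bridges, we may also assume that it is connected. It has at most
  $2n-4$ edges by Euler's formula, and minimum degree at least~1, so
  Lemma~\ref{lem:count} with $k=2$ gives $|X|\ge n/19$. A neighbour of $r$
  of degree at most~4 has at most three neighbours other than $r$.
  Therefore Lemma~\ref{lem:key} applies to every $r\in X$, and
  \[\rho_2(G)\:\ge\:\frac1{19}\cdot\frac{n-1}{3n}\:\ge\:\frac1{76}.
  \qedhere\]
\end{proof}

\noindent
With~\eqref{eq:lower}, this proves Theorem~\ref{th:main}\,(2).

\section{Conclusion}

Case~1 of Lemma~\ref{lem:key} is the known separator strategy. Used with
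$k=4$, it is all that the bound $\ff(\cP)\le4$ requires~\cite{Gor15}. What
the tie-breaking rule simplifies is the rest, namely the triangle-free case
and the step from four firefighters to three. For a source of degree~4, it
also raises the number of saved vertices from about $n/6$ in~\cite{Gor16}
to about $n/3$, under a stronger assumption on the degrees of the
neighbours.

As far as we know, the following conjecture from~\cite{EHMS13} is still
open.

\begin{conjecture}\mbox{}\\*
  The firefighter number of $\cP$ equals~2.
\end{conjecture}

\noindent
The argument above does not settle it. For $k=2$, Lemma~\ref{lem:key} says
nothing about sources of degree at least~5, and a planar graph may have no
other vertices.

\end{document}
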